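# Shapiro's theorem without Cohen reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro proved under Martin's axiom that three natural conditions on a compact space of weight less than 𝔠 are equivalent. One of them is that the space contains the Cantor cube $2^\kappa$. Fuchino, Shelah and Soukup showed that Martin's axiom for Cohen forcing suffices, and that the stick principle yields a counterexample. We improve both of their bounds on the size of a counterexample. The new bounds coincide in many random extensions. We show that Shapiro's full theorem is consistent with $\mathrm{cov}(\mathcal M)=\aleph_1<\mathfrak c$, and we determine exactly when it holds in weight $\aleph_1$ after adding at least $\aleph_2$ random reals. We also answer two questions of Brian and Dow on convergent sequences.

## 1. Introduction

Compact spaces are Hausdorff, and $\kappa,\mu$ denote infinite cardinals. The meager and null ideals of $2^\kappa$ are $\mathcal M_\kappa$ and $\mathcal N_\kappa$; we omit the subscript when $\kappa=\omega$. Consider the following properties of a compact space $X$.

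- **(i)** $X$ maps continuously onto $[0,1]^\kappa$.
- **(ii)** $X$ contains a copy of $2^\kappa$.
- **(iii)** Some nonempty closed $F\subseteq X$ satisfies $\chi(x,F)\ge\kappa$ for all $x\in F$. For $\kappa=\omega$, this means that $F$ has no isolated points.
- **(iv)** $X$ carries a Radon probability measure with $\kappa$ stochastically independent sets of measure $1/2$.

By *Shapiro's theorem* we mean the assertion that (i)–(iii) are equivalent whenever $\kappa,w(X)<\mathfrak c$.

Its Boolean version is measured by the following cardinal. Let $\mathrm{sh}(\kappa)$ be the least size of a Boolean algebra that contains the free algebra $\mathrm{Fr}\,\kappa$ but has no homomorphism onto it.

### Previous results

Shapiro proved his theorem under MA; see [FSS, Theorem 1.1]. Fuchino, Shelah and Soukup observed that MA(Cohen) suffices. Brendle [Br] later proved that $\mathrm{add}(\mathcal N)=\mathfrak c$ implies MA(Cohen).

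Write $\mathrm{St}(\kappa,\mu)$ if there is a family of at most $\mu$ countably infinite subsets of $\mu$ such that every $Y\in[\mu]^\kappa$ contains one of them. The *stick principle* is $\mathrm{St}(\omega_1,\omega_1)$. Let $\mathrm{stick}'$ be the least uncountable $\mu$ satisfying $\mathrm{St}(\omega_1,\mu)$. The main results of [FSS], Propositions 2.1 and 4.1, give

$$
\mathrm{cov}(\mathcal M_\kappa)\le \mathrm{sh}(\kappa),
\qquad
\mathrm{sh}(\omega_1)\le\mathrm{stick}'. \tag{1}
$$

In particular, stick together with ¬CH refutes Shapiro's theorem.

Later work concerns mainly the countable case. Non-scattered compact spaces of weight below $\mathrm{cov}(\mathcal M)$ contain Cantor sets; see [HK, Proposition 5.3]. Let $\mathfrak z$ be the least weight of an infinite compact space without nontrivial convergent sequences. Results of Booth and Koppelberg give $\max\{\mathfrak s,\mathrm{cov}(\mathcal M)\}\le\mathfrak z$; see [BD]. Dow and Fremlin [DF] showed that $\mathfrak z=\aleph_1$ in the random model. Brian and Dow [BD] proved that $\mathfrak z\le\mu$ whenever

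$$
\max\{\mathfrak b,\mathrm{non}(\mathcal N)\}\le\mu=\mathrm{cof}([\mu]^\omega).
$$

They asked whether $\mathrm{non}(\mathcal N)<\mathfrak z$ is consistent, and what $\mathfrak z$ is after adding $\aleph_1$ random reals to a model of MA+¬CH [BD, Questions 6.4 and 6.5].

For $\kappa=\omega_1$, the implication (iv)⇒(i) is Haydon's problem. It holds under MA+¬CH by Fremlin [F1] and fails in the random model by Plebanek [P].

Corollary 3.2 in the arXiv version of [FSS] asserts that $\mathfrak a\le\mathrm{sh}(\omega)$. We do not count this among the known results: the hypothesis $\oplus_{\mathfrak a,\aleph_0,\aleph_0}$ used in its proof fails for the family $\{\omega\}$. Compare Dow's result, reported in [BD, §3], that $\mathfrak z<\mathfrak b$ in the Laver model.

### New results

A *test* on a set $I$ is a sequence $D=(D_n)_{n<\omega}$ of finite subsets of $I$. A set $Y\subseteq I$ is *$D$-thin* if $|Y\cap D_n|\le n$ for all large $n$.

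Let $\mathrm{th}(\kappa)$ be the least size of a family of tests on $\kappa$ such that no $Y\in[\kappa]^\kappa$ is thin for all of them. We shall see that $\mathrm{th}(\omega)=\mathfrak b$. Recall that $Z\subseteq2^\omega$ is *null-additive* if $Z+N$ is null for every null set $N$.

**Theorem A.** *Let $\kappa\le\mu$. If*

$$
\mu<\min\{\mathrm{th}(\kappa),\mathrm{cov}(\mathcal N_\kappa)\},
$$

*then (i)–(iv) are equivalent for all compact spaces of weight at most $\mu$. This inequality holds, in particular, if $\mu<\min\{\mathfrak b,\mathrm{cov}(\mathcal N)\}$ and there is a null-additive set of size $\kappa$.*

Let $A(\kappa)$ be the one-point compactification of a discrete set of size $\kappa$. It embeds in $2^\kappa$.

**Theorem B.** *Let $\kappa\le\mu$, and assume one of the following:*

- *(a) $\mathrm{th}(\kappa)$, $\mathrm{non}(\mathcal N)$ and $\mathrm{cof}([\mu]^\kappa,\subseteq)$ are all at most $\mu$;*
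- *(b) $\kappa$ is uncountable and $\mathrm{St}(\kappa,\mu)$ holds.*

*Then some closed $X\subseteq2^\mu$ maps onto $2^\mu$ and contains no copy of $A(\kappa)$. Dually, some Boolean algebra of size $\mu$ contains $\mathrm{Fr}\,\mu$ but does not even map onto the finite–cofinite algebra on $\kappa$.*

Case (b) strengthens the conclusions of [FSS, 4.1, 4.3 and 4.4]. Case (a) uses a different hypothesis and extends the Brian–Dow bound to uncountable $\kappa$.

**Corollary C.** *For every $\kappa$,*

$$
\max\bigl\{\mathrm{cov}(\mathcal M_\kappa),\ \min\{\mathrm{th}(\kappa),\mathrm{cov}(\mathcal N_\kappa)\}\bigr\}\le\mathrm{sh}(\kappa).
$$

*If $\mathrm{th}(\kappa),\mathrm{non}(\mathcal N)<\kappa^{+\omega}$, then*

$$
\mathrm{sh}(\kappa)\le\max\{\mathrm{th}(\kappa),\mathrm{non}(\mathcal N)\}.
$$

*Thus $\mathrm{sh}(\kappa)=\mathrm{th}(\kappa)$ whenever $\mathrm{non}(\mathcal N)\le\mathrm{th}(\kappa)\le\mathrm{cov}(\mathcal N_\kappa)$ and $\mathrm{th}(\kappa)<\kappa^{+\omega}$. Moreover, $\min\{\mathfrak b,\mathrm{cov}(\mathcal N)\}\le\mathfrak z$.*

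"Adding $\theta$ random reals" means forcing with the measure algebra of $2^\theta$.

**Theorem D.** *Suppose $\mathrm{add}(\mathcal N)=\mathfrak c>\aleph_1$, as holds under MA+¬CH. Add $\theta$ random reals, where $\aleph_1\le\theta\le\mathfrak c$. In the extension, (i)–(iv) are equivalent whenever $\kappa,w(X)<\mathfrak c$, and*

$$
\mathrm{cov}(\mathcal M)=\mathrm{non}(\mathcal N)=\aleph_1<\mathfrak z=\mathfrak c.
$$

So Shapiro's theorem does not imply MA(Cohen), or even MA(countable). Theorem D also answers both questions of Brian and Dow.

**Theorem E.** *Add at least $\aleph_2$ random reals to any model $V$ of ZFC, and let $\kappa=\omega_1$.*

1. *If $\mathrm{th}(\omega_1)>\aleph_1$ in $V$, then in the extension (i)–(iv) are equivalent for compact spaces of weight $\aleph_1$.*
2. *Otherwise, in the extension each of (i)⇒(ii), (iii)⇒(i) and (iv)⇒(i) fails for some zero-dimensional compact space of weight $\aleph_1$.*

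*Each alternative occurs in an extension in which stick fails and*

$$
\mathrm{cov}(\mathcal M)=\mathrm{non}(\mathcal N)=\aleph_1,
\qquad
\mathfrak b=\mathrm{cov}(\mathcal N)=\mathfrak z=\mathfrak c=\aleph_2. \tag{2}
$$

Hence Shapiro's theorem remains independent after one denies stick and fixes every cardinal of Cichoń's diagram as in (2). The implication (iii)⇒(i), which the counterexample of [FSS] does not address, is independent as well.

The first of the two models has $\mathrm{cov}(\mathcal M_{\omega_1})<\mathrm{sh}(\omega_1)$, and the second has $\mathrm{sh}(\omega_1)<\mathrm{stick}'$. Corollary C gives the exact value in both. Thus the new bounds, combined with (1), strictly improve both inequalities in (1). We do not claim a formula for $\mathrm{sh}(\kappa)$ valid in every model.

### Sources of ideas and standard tools

Lemma 4 extends the Bartoszyński–Judah argument that a dominating real followed by a random real adds a perfect set of random reals; see [BrJ]. Thinning uncountable families to obtain summability appears in Todorcevic [To]. Proposition 7 is related to the dichotomy of Krupski and Plebanek [KP]. The random open sets in Lemma 10 follow an idea from [DF] and [BD]. The irreducible-map argument in Proposition 12 is in the tradition of the counterexamples to Haydon's problem, such as [P].

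We use the following classical results.

- **Lifting measures.** A Radon measure lifts along any continuous surjection of compact spaces. This follows from the Hahn–Banach theorem.
- **Maharam's theorem** [F2, Chapter 33]. A probability algebra of Maharam type at most $\kappa$ embeds, preserving measure, in the measure algebra of $2^\kappa$. If it is homogeneous of type $\kappa$, the two are isomorphic.
- **Gleason's theorem** [G]. A continuous map from an extremally disconnected compact space lifts along any continuous surjection of compact spaces.
- **The free set theorem** [H]. If $\kappa>\omega$ and $F(\beta)\subseteq\kappa\setminus\{\beta\}$ is finite for each $\beta<\kappa$, there is $Y\in[\kappa]^\kappa$ with $F(\beta)\cap Y=\emptyset$ for all $\beta\in Y$.

We also use two elementary facts, together called **(P)**. A $[0,1]$-valued random variable with expectation at least $\varepsilon$ is at least $\varepsilon/2$ with probability at least $\varepsilon/2$. If infinitely many events in a sequence have probability at least $c$, then with probability at least $c$ infinitely many occur.

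The completed product measure on $2^I$ is denoted by $m$. For $S\subseteq2^I$, put $S|d=\{x|d:x\in S\}$. The cylinder determined by a finite partial function $s$ is $[s]$.

## 2. Thin sets

Call a family $\mathcal D$ of tests on $I$ *$\kappa$-rich* if for each $Y\in[I]^\kappa$ some $D\in\mathcal D$ satisfies $|Y\cap D_n|>4^n$ for infinitely many $n$. For a test $D$, define

$$
D_k^*=\bigcup_{n<4^{k+1}}D_n.
$$

**Lemma 1.**

- *(a) If no $Y\in[I]^\kappa$ is thin for all $D\in\mathcal D$, then $\{D^*:D\in\mathcal D\}$ is $\kappa$-rich. Hence $\mathrm{th}(\kappa)$ is the least size of a $\kappa$-rich family on $\kappa$.*
- *(b) $\mathrm{th}(\omega)=\mathfrak b$, and $\mathrm{th}(\kappa)\ge\kappa$.*
- *(c) Suppose $\mathcal D$ is $\kappa$-rich on $I$, and $S\subseteq2^I$ is infinite, compact and of weight at least $\kappa$. Then some $D\in\mathcal D$ satisfies $\bigl|S|D_n\bigr|>4^n$ for infinitely many $n$.*

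*Proof.* (a) If $|Y\cap D_n|>n$ and $4^k\le n<4^{k+1}$, then $|Y\cap D_k^*|>4^k$.

(b) Given fewer than $\mathfrak b$ tests on $\omega$, choose a strictly increasing $g$ such that each satisfies $D_n\subseteq[0,g(n))$ for all large $n$. The range of $g$ is thin for all of them. Conversely, if $\{y_0<y_1<\cdots\}$ is thin for $D_n=[0,f(n))$, then $y_n\ge f(n)$ for all large $n$. So $\mathrm{th}(\omega)=\mathfrak b$. For uncountable $\kappa$, fewer than $\kappa$ tests involve fewer than $\kappa$ points, and the remaining points form a thin set.

(c) There are at least $\kappa$ distinct coordinate functions $S\to\mathbb F_2$. Choose $Y\in[I]^\kappa$ indexing linearly independent ones. For finite $d$, the functions indexed by $Y\cap d$ factor through $S|d$. Therefore $|Y\cap d|\le\bigl|S|d\bigr|$. Now apply richness to $Y$. ∎

Call $Z\subseteq2^\omega$ *narrow* if for every increasing $g\in\omega^\omega$ there are sets $S_n\subseteq2^{g(n)}$ with $|S_n|\le n$ such that each $x\in Z$ satisfies $x|g(n)\in S_n$ for all large $n$.

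**Lemma 2.** *Every null-additive set is narrow.*

*Proof.* We use Shelah's characterization ([S]; [BJ, Theorem 2.7.18]). If $Z$ is null-additive and $f$ is strictly increasing, there are sets $H_k\subseteq2^{[f(k),f(k+1))}$ with $|H_k|\le2^k$ such that each $x\in Z$ satisfies $x|[f(k),f(k+1))\in H_k$ for all large $k$.

Given $g$, put $a_k=2^{(k+1)^2}$. Apply the characterization with $f(0)=0$ and $f(k+1)\ge g(a_{k+1})$. Let $l_k$ be the largest $l$ with $f(l)\le k$, so $l_k\to\infty$. Put

$$
T_k=\{s\in2^{f(k+1)}:s|[f(j),f(j+1))\in H_j\text{ for }l_k\le j\le k\}.
$$

Then $|T_k|\le2^{k+k(k+1)/2}\le a_k$. Take $S_n=T_k|g(n)$ for $a_k\le n<a_{k+1}$, and $S_n=\emptyset$ for $n<a_0$. ∎

Call a sequence $(C_n)$ of clopen subsets of $2^I$ *small* if $m(C_n)\le4^{-n}$ for all $n$. Every null set is contained in $\limsup C_n$ for some small sequence. Indeed, cover each of its points infinitely often by a sequence of clopen sets of total measure at most $1$, and group that sequence into sufficiently long finite blocks.

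**Lemma 3.** *If there is a narrow set of size $\kappa$, then*

$$
\mathrm{th}(\kappa)\ge\mathfrak b,
\qquad
\mathrm{cov}(\mathcal N_\kappa)\ge\min\{\mathfrak b,\mathrm{cov}(\mathcal N)\}.
$$

*Proof.* By Lemma 1(b), assume $\kappa>\omega$. Use a narrow set $Z$ of size $\kappa$ as the index set. Let $\mathcal D$ be a family of fewer than $\mathfrak b$ tests on $Z$. We may assume it is closed under the shift $(D_n)_n\mapsto(D_{n+1})_n$.

Choose an increasing $g$ such that, for each $D\in\mathcal D$, the map $x\mapsto x|g(n)$ is injective on $D_n$ for all large $n$. Take $(S_n)$ from the definition of narrowness. Let $k(x)$ be the least $k$ such that $x|g(n)\in S_n$ for all $n\ge k$. For each $D\in\mathcal D$ and all large $n$,

$$
|\{x\in D_n:k(x)\le n\}|\le n. \tag{3}
$$

Put $Z_j=\{x:k(x)=j\}$. If some $Z_j$ has size $\kappa$, it is the required thin set.

Otherwise, choose an increasing $h$ such that each $D\in\mathcal D$ satisfies $k[D_n]\subseteq[0,h(n)]$ for all large $n$. Choose $j_0<j_1<\cdots$ such that $j_{i+1}>h(j_i)$, each $Z_{j_i}$ is infinite, and $\sup_i|Z_{j_i}|=\kappa$. Take $Y_i\subseteq Z_{j_i}$ of full cardinality on which $x|g(j_i)$ is constant, and put $Y=\bigcup_iY_i$.

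Fix $D\in\mathcal D$ and a large $n$. Among the $Y_i$ with $j_i>n$, only the first can meet $D_n$, and it does so in at most one point. By (3), $|Y\cap D_n|\le n+1$. Applying this to the shift of $D$ shows that $Y$ is $D$-thin. This proves the first inequality.

For the second, consider fewer than $\min\{\mathfrak b,\mathrm{cov}(\mathcal N)\}$ small sequences $(C_n)$ in $2^Z$. For each, choose a test $D$ such that $C_n$ depends only on $D_n$. Obtain $g$ and $k$ as above, and define

$$
q(x)=(k(x),\,x|g(k(x)))\in Q:=\omega\times2^{<\omega}.
$$

For each of our tests and all large $n$, the map $q$ is injective on $E_n=\{x\in D_n:k(x)>n\}$. Thus $(r\circ q)|E_n$ is uniformly distributed when $r\in2^Q$ is. By (3),

$$
m\{r:r\circ q\in C_n\}\le2^{|D_n\setminus E_n|}m(C_n)\le2^{-n}.
$$

By Borel–Cantelli, $\{r:r\circ q\in\limsup C_n\}$ is null. Since $Q$ is countable, some $r$ avoids all these null sets. Then $r\circ q$ avoids all the sets $\limsup C_n$. ∎

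Lemmas 2 and 3 prove the last sentence of Theorem A.

## 3. Finding Cantor cubes

**Lemma 4.** *Let $\mu<\min\{\mathrm{th}(\kappa),\mathrm{cov}(\mathcal N_\kappa)\}$. Given at most $\mu$ null subsets of $2^\kappa$ and at most $\mu$ measurable functions $2^\kappa\to\mathbb R$, there is a copy $K\subseteq2^\kappa$ of $2^\kappa$ that misses all the null sets and on which all the functions have continuous restrictions.*

*Proof.* First consider at most $\mu$ small sequences. We find a copy $K$ meeting only finitely many terms of each.

For each sequence $(C_n)$, choose a test $D$ such that $C_n$ depends only on $D_n$. Let $Y\in[\kappa]^\kappa$ be thin for all these tests. Let $C_n^Y$ consist of the points that agree outside $Y$ with some point of $C_n$. It is a union of $2^{|Y\cap D_n|}$ translates of $C_n$. So $m(C_n^Y)\le2^{-n}$ for large $n$, and $\limsup C_n^Y$ is null. Choose $z$ outside all these null sets. Then

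$$
K=\{x\in2^\kappa:x|(\kappa\setminus Y)=z|(\kappa\setminus Y)\}
$$

is as required. In particular, $K$ misses each $\limsup C_n$, so it can be made to miss any $\mu$ given null sets.

For each given function $g$, choose functions $g_n$ depending on finitely many coordinates with

$$
m\{|g-g_n|>2^{-n-1}\}\le4^{-n-1}.
$$

Then $g_n\to g$ outside a null set, and the sets $\{|g_{n+1}-g_n|>2^{-n}\}$ form a small sequence. Include this null set and this sequence in the construction of $K$. Then $g_n\to g$ uniformly on $K$, so $g|K$ is continuous. ∎

**Lemma 5.** *Let $X$ be compact, and let $\varphi:C(X)\to L^\infty(2^\kappa)$ be a contractive unital algebra homomorphism. Let $A\subseteq C(X)$ be a dense unital $\mathbb Q$-subalgebra of size at most $\mu$. For $f\in A$, choose a measurable representative $\hat f$ of $\varphi(f)$. Then for each $z$ outside a union of $\mu$ null sets there is a unique $p(z)\in X$ with*

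$$
f(p(z))=\hat f(z)\qquad(f\in A).
$$

*Proof.* After discarding $\mu$ null sets, the map $f\mapsto\hat f(z)$ is a unital ring homomorphism satisfying $|\hat f(z)|\le\|f\|$. It extends continuously to a character of $C(X)$, which is evaluation at a unique point. ∎

The next fact is standard, and follows quickly from Lemma 5.

**Lemma 6.** *Suppose $w(X)\le\kappa\le\mu<\mathrm{cov}(\mathcal N_\kappa)$, and $\nu$ is a Radon probability on the compact space $X$. Then $\mu$ closed $\nu$-null sets cannot cover $X$.*

*Proof.* Maharam's theorem gives a homomorphism $\varphi:C(X)\to L^\infty(2^\kappa)$ preserving distributions. For each given closed null set $S$, regularity and Urysohn's lemma give $f_S\in C(X)$ that vanishes on $S$ and is nonzero almost everywhere.

Apply Lemma 5 with all $f_S$ in $A$. Choose $z$ outside its exceptional sets and outside the null sets $\{\hat f_S=0\}$. Then $p(z)$ lies in none of the sets $S$. ∎

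**Proposition 7.** *If $\kappa\le\mu<\mathrm{cov}(\mathcal N_\kappa)$, then (iii) implies (iv) for compact spaces of weight at most $\mu$.*

*Proof.* For $\kappa=\omega$, a Cantor scheme gives a closed subspace mapping onto $2^\omega$. Lift the product measure.

Let $\kappa>\omega$. We may assume that $X\subseteq[0,1]^\mu$ and that all points of $X$ have character at least $\kappa$. Write $X_J=X|J$.

**Claim.** Suppose $|J|<\kappa$ and $\nu$ is a Radon probability on $X_J$. There are $J'\supseteq J$ with $J'\setminus J$ countable, a Radon lift $\nu'$ of $\nu$ to $X_{J'}$, and a Borel set $H\subseteq X_{J'}$ such that

$$
\nu'\{x\in H:x|J\in E\}=\tfrac12\nu(E)
$$

for every Borel $E\subseteq X_J$.

Character equals pseudocharacter in compact spaces, so every fibre of $X\to X_J$ has at least two points. Hence $X_J$ is covered by the closed sets

$$
S_{\xi,a,b}=\{x|J:x\in X,\ x(\xi)\le a\}\cap\{x|J:x\in X,\ x(\xi)\ge b\},
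$$

where $\xi<\mu$ and $a<b$ are rational.

Choose countably many of them, $S_{\xi_n,a_n,b_n}$, whose union has the largest possible measure. That measure is $1$. Otherwise, the normalized restriction of $\nu$ to the complement would make every $S_{\xi,a,b}$ null, contradicting Lemma 6.

Choose disjoint Borel sets $T_n\subseteq S_{\xi_n,a_n,b_n}$ with the same union. Put $J'=J\cup\{\xi_n:n<\omega\}$. The measure $\nu|T_n$ has a lift $\nu_n^0$ to $X_{J'}$ carried by $\{x(\xi_n)\le a_n\}$, and a lift $\nu_n^1$ carried by $\{x(\xi_n)\ge b_n\}$. The claim holds with

$$
\nu'=\tfrac12\sum_n(\nu_n^0+\nu_n^1),
\qquad
H=\bigcup_n\{x\in X_{J'}:x|J\in T_n,\ x(\xi_n)\le a_n\}.
$$

Starting with $J_0=\emptyset$, apply the claim recursively for $\alpha<\kappa$. At limit stages, including stage $\kappa$, take the union of the coordinate sets and the inverse limit of the measures. The recursion continues because $|J_\alpha|\le|\alpha|+\aleph_0<\kappa$ for $\alpha<\kappa$.

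Lift the final measure to $X$. The preimage of each chosen set $H$ has measure $1/2$ and is independent of the algebra generated by the earlier ones. This gives (iv). ∎

**Proposition 8.** *If $\kappa\le\mu<\min\{\mathrm{th}(\kappa),\mathrm{cov}(\mathcal N_\kappa)\}$, then (iv) implies (ii) for compact spaces of weight at most $\mu$.*

*Proof.* Let $\nu$ witness (iv). Approximate the indicator of each of the $\kappa$ independent sets in $L^1(\nu)$ by a sequence of continuous functions. Together these functions define a surjection $\pi:X\to X'$ with $w(X')\le\kappa$. The image measure $\nu'$ still has $\kappa$ independent sets of measure $1/2$.

The measure $\nu'$ is homogeneous of type $\kappa$. Its type is at most $\kappa$, and it is atomless, which suffices for $\kappa=\omega$. For $\kappa>\omega$, the independent sets give an orthonormal family of $\kappa$ functions $r_\xi$ with values $\pm1$. Let $\nu'(E)>0$. By Bessel's inequality, any family of fewer than $\kappa$ vectors in $L^2(E)$ is orthogonal to some $r_\xi1_E\ne0$. So $L^2(E)$ has density $\kappa$.

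Maharam's theorem now gives a unital homomorphism $C(X')\to L^\infty(2^\kappa)$ whose range is dense in $L^1(2^\kappa)$. Identify $L^\infty(2^\kappa)$ with $C(Z)$, where $Z$ is the extremally disconnected Stone space of the measure algebra. The homomorphism corresponds to a continuous map $Z\to X'$. Lift this map through $\pi$ by Gleason's theorem. We obtain a contractive unital homomorphism

$$
\varphi:C(X)\to L^\infty(2^\kappa)
$$

with $L^1$-dense range.

Take $A$, the representatives $\hat f$, and the map $p$ from Lemma 5. For each $\xi<\kappa$, choose $f_{\xi,n}\in A$ such that $\hat f_{\xi,n}(z)\to z(\xi)$ almost everywhere. Outside a union of $\mu$ null sets, $p(z)$ is defined and

$$
z(\xi)=\lim_n f_{\xi,n}(p(z))\qquad\text{for all }\xi<\kappa.
$$

In particular, $p$ is injective there.

By Lemma 4, some copy $K$ of $2^\kappa$ misses these null sets and makes every $\hat f|K$ continuous. Since $A$ generates the topology of $X$, the map $p|K$ is a continuous injection, and hence an embedding. ∎

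**Proof of Theorem A.** The implication (ii)⇒(iii) is clear. For (ii)⇒(i), extend a continuous surjection $2^\kappa\to[0,1]^\kappa$ coordinatewise by Tietze's theorem. For (i)⇒(iv), lift the Haar measure of $2^\kappa\subseteq[0,1]^\kappa$. Propositions 7 and 8 complete the equivalence. ∎

## 4. Counterexamples

By a *pair* in $2^I$ we mean two disjoint open sets $(U^0,U^1)$ that depend on countably many coordinates. It *splits* $S$ if both $U^0\cap S$ and $U^1\cap S$ are infinite.

**Lemma 9.** *Let $\mu>\omega$. Suppose a family $\mathcal P$ of at most $\mu$ pairs splits every copy of $A(\kappa)$ in $2^\mu$. Then the conclusion of Theorem B holds.*

*Proof.* Partition $\mu$ into sets $R_\alpha$, $\alpha<\omega_1$, each of size $\mu$. Assign distinct coordinates $\xi_P$ to the pairs $P=(U_P^0,U_P^1)\in\mathcal P$. Do this so that $\xi_P\in R_\alpha$ for some $\alpha>0$ for which $P$ depends only on $\bigcup_{\beta<\alpha}R_\beta$. Put

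$$
X=\{x\in2^\mu:(\forall P\in\mathcal P)(\forall e<2)\ (x\in U_P^e\Rightarrow x(\xi_P)=e)\}.
$$

This set is closed. Every element of $2^{R_0}$ extends to a point of $X$, by recursion over the sets $R_\alpha$. So $X$ maps onto $2^\mu$.

If $S\subseteq X$ were a copy of $A(\kappa)$, some $P$ would split it. The coordinate $\xi_P$ would then partition $S$ into two infinite clopen sets, which is impossible. ∎

**Lemma 10.** *For each test $D$ on $I$, there is a family of at most $\mathrm{non}(\mathcal N)$ pairs splitting every $S\subseteq2^I$ such that $\bigl|S|D_n\bigr|>4^n$ for infinitely many $n$.*

*Proof.* Independently for $n\ge3$ and $s\in2^{D_n}$, choose a label $\ell(n,s)\in\{0,1,*\}$. Give each of $0$ and $1$ probability $2^{-n}$. Realize this experiment by a Borel map on $(2^\omega,m)$.

Let $U^e$ consist of those $x$ for which the sequence $(\ell(n,x|D_n))_{n\ge3}$ has a term different from $*$, and the first such term is $e$. This defines a pair.

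Fix $S$ as in the statement. For each of the infinitely many relevant $n\ge3$, choose $4^n$ points of $S$ with distinct restrictions to $D_n$. Say that one of these points *survives* if all its labels before level $n$ are $*$. Each survives with probability at least

$$
1-\sum_{k\ge3}2^{1-k}=\tfrac12.
$$

By (P), with probability at least $1/4$ there are at least $4^{n-1}$ survivors.

The labels of the survivors at level $n$ are independent of each other and of the earlier levels. Given that many survivors, the probability that one of $0,1$ is missing among these labels is at most

$$
2(1-2^{-n})^{4^{n-1}},
$$

which tends to $0$. Thus, for all large relevant $n$, both labels occur among the survivors with probability at least $1/8$. By (P), this happens for infinitely many $n$ with probability at least $1/8$.

Points whose first label different from $*$ occurs at different levels are distinct. So $(U^0,U^1)$ splits $S$ on a Borel set of positive measure.

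There is a subset of $2^\omega$ of outer measure $1$ and size $\mathrm{non}(\mathcal N)$: close a non-null set of that size under finite changes. The pairs produced by its members are as required. ∎

**Proof of Theorem B.** In both cases $\mu$ is uncountable. We verify the hypothesis of Lemma 9.

(a) Copy a $\kappa$-rich family of size $\mathrm{th}(\kappa)$ onto each member of a cofinal subfamily of $[\mu]^\kappa$ of size at most $\mu$. This gives a $\kappa$-rich family of at most $\mu$ tests on $\mu$. Apply Lemma 10 to each test. By Lemma 1(c), the resulting pairs split every copy of $A(\kappa)$.

(b) Fix an injective enumeration $a=\{\eta_n:n<\omega\}$ of each member of a family witnessing $\mathrm{St}(\kappa,\mu)$. For $c,e<2$, let $U_{a,c}^e$ consist of those $y$ for which the least $n$ with $y(\eta_n)\ne c$ exists and has parity $e$.

Let $S=\{x\}\cup\{x_\alpha:\alpha<\kappa\}$ be a copy of $A(\kappa)$ with limit point $x$. Choose $\xi_\alpha$ with $x_\alpha(\xi_\alpha)\ne x(\xi_\alpha)$. Passing to $\kappa$ indices, assume that $x(\xi_\alpha)=c$ for all $\alpha$.

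For each $\beta$, only finitely many $\alpha$ satisfy $x_\alpha(\xi_\beta)\ne c$. By the free set theorem, we may assume that

$$
x_\alpha(\xi_\beta)\ne c\iff\alpha=\beta.
$$

The $\xi_\alpha$ are then distinct, so some $a$ in our family is contained in $\{\xi_\alpha:\alpha<\kappa\}$. The pair $(U_{a,c}^0,U_{a,c}^1)$ splits $S$. ∎

**Proof of Corollary C.** The lower bound follows from (1), Theorem A and Stone duality. The upper bound follows from Theorem B(a), since $\mathrm{th}(\kappa)\ge\kappa$ and $\mathrm{cof}([\mu]^\kappa)\le\mu$ for $\kappa\le\mu<\kappa^{+\omega}$.

Finally, let $X$ be an infinite compact space of weight below $\min\{\mathfrak b,\mathrm{cov}(\mathcal N)\}$. If $X$ is scattered, it has a nontrivial convergent sequence. Otherwise it satisfies (iii) for $\kappa=\omega$, so it contains $2^\omega$ by Theorem A. ∎

## 5. Random extensions

Let $V[G]$ be obtained by adding $\theta\ge\aleph_1$ random reals. We use the following standard facts; see [BJ, Chapter 3] and [F2, Chapter 55].

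- **(R1)** The forcing is ccc and $\omega^\omega$-bounding. It preserves $\mathfrak b$, and the new continuum is $(\theta^{\aleph_0})^V$.
- **(R2)** In $V[G]$, $\mathrm{cov}(\mathcal M)=\mathrm{non}(\mathcal N)=\aleph_1$.
- **(R3)** For infinite $\lambda$, every set of at most $\lambda$ ordinals belongs to $V[G|J]$ for some $J\in V$ of size at most $\lambda$. The generic point on any ground-model set of coordinates disjoint from $J$ is random over $V[G|J]$. In particular, $\mathrm{cov}(\mathcal N_\kappa)\ge\theta$ in $V[G]$ for $\kappa<\theta$.
- **(R4)** The forcing does not decrease $\mathrm{cov}(\mathcal N)$.

For (R4), a name for a null set is forced to lie in the generic section of a null Baire set $N\subseteq2^\theta\times2^\omega$ from $V$. By Fubini, almost every $x\in2^\omega\cap V$ is forced to avoid that section. So one $x$ works for fewer than $\mathrm{cov}(\mathcal N)^V$ names.

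**Proof of Theorem D.** In $V$, every set of fewer than $\mathfrak c$ reals is null-additive, and hence narrow. It remains narrow in $V[G]$: bound a new $g$ by an increasing ground-model function, and restrict the corresponding sets $S_n$.

By (R1) and (R4), the continuum is unchanged and $\mathfrak b=\mathrm{cov}(\mathcal N)=\mathfrak c$ in $V[G]$. Lemma 3 gives

$$
\mathrm{th}(\kappa),\ \mathrm{cov}(\mathcal N_\kappa)\ge\mathfrak c\qquad(\kappa<\mathfrak c).
$$

Theorem A now gives the equivalence. Corollary C gives $\mathfrak z\ge\mathfrak c$, and $\beta\omega$ shows that $\mathfrak z\le\mathfrak c$. The remaining equalities are (R2). ∎

**Lemma 11.** *Adding random reals preserves $\mathrm{th}(\omega_1)$. If $\mathcal D$ is an $\omega_1$-rich family on $\omega_1$ in $V$, then $\{D^*:D\in\mathcal D\}$ is $\omega_1$-rich in $V[G]$.*

*Proof.* By (R1), every test on $\omega_1$ in $V[G]$ is termwise contained in a test from $V$. By ccc, for a family of $\lambda\ge\omega$ tests these larger tests can be taken from a ground-model family of size $\lambda$. So $\mathrm{th}(\omega_1)$ does not decrease.

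Now suppose that a condition $p$ forces $\dot Y\subseteq\omega_1$ to be uncountable and thin for every $D\in\mathcal D$. Compute probabilities conditionally on $p$. In $V$, there are $\varepsilon>0$ and an uncountable $Y_0$ such that each $\xi\in Y_0$ belongs to $\dot Y$ with probability at least $\varepsilon$.

Choose $D\in\mathcal D$ with $|Y_0\cap D_n|>4^n$ for infinitely many $n$. Apply (P) to the proportion of $Y_0\cap D_n$ lying in $\dot Y$. With probability at least $\varepsilon/2$,

$$
|\dot Y\cap D_n|\ge\varepsilon4^n/2\quad\text{for infinitely many }n.
$$

This contradicts thinness. Lemma 1(a), applied in $V[G]$, finishes the proof. ∎

**Proposition 12.** *Suppose $\mathrm{th}(\omega_1)=\aleph_1$ in $V$. In $V[G]$ there is a nonempty closed $X\subseteq2^{\omega_1}$ that has no $G_\delta$ points and does not map onto $[0,1]^{\omega_1}$.*

*Proof.* By Lemma 11, fix in $V$ a sequence of tests $(D^\beta)_{\beta<\omega_1}$ that is $\omega_1$-rich in $V[G]$. By re-indexing and inserting empty tests, arrange that $\bigcup_nD_n^\beta\subseteq\beta$.

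Also fix in $V$ injections $e_\gamma:\gamma\to\omega$ and disjoint countably infinite sets $I_\gamma\subseteq\theta$, for $\gamma<\omega_1$. Apply a ground-model Borel map to the random real on $I_\gamma$ to *select at $\gamma$* some of the triples

$$
(\beta,n,u),\qquad \beta<\gamma,\quad n\ge e_\gamma(\beta)+3,\quad u\in2^{D_n^\beta}.
$$

Each triple is selected independently, with probability $2^{-n}$.

Let $S_\gamma\subseteq2^\gamma$ be the closed set of points extending no $u$ from a triple selected at $\gamma$. A fixed point of $2^\gamma$ lies outside $S_\gamma$ with probability at most

$$
\sum_{\beta<\gamma}\ \sum_{n\ge e_\gamma(\beta)+3}2^{-n}\le\tfrac12. \tag{4}
$$

Put

$$
X=\{x\in2^{\omega_1}:(\forall\gamma<\omega_1)\ (x(\gamma)=1\Rightarrow x|\gamma\in S_\gamma)\}.
$$

This set is closed and contains the zero function.

**Step 1: $X$ has no $G_\delta$ points.** We first show that every $x\in2^{\omega_1}$ in $V[G]$ satisfies $x|\gamma\in S_\gamma$ for unboundedly many $\gamma$.

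Fix a name $\dot x$, a condition $p$, and $\gamma_0<\omega_1$. Each element of the measure algebra depends on countably many coordinates. By a closure argument, there is $\gamma\ge\gamma_0$ such that $p$ and the Boolean values of "$\dot x(\xi)=1$", for $\xi<\gamma$, depend only on coordinates outside $I_\gamma$. By (4) and Fubini, some extension of $p$ forces $\dot x|\gamma\in S_\gamma$.

If $x\in X$ and $x|\gamma\in S_\gamma$, we can extend $x|\gamma$ by either value at $\gamma$, followed by zeros. Both extensions lie in $X$. So no countable set of coordinates determines $x$ within $X$, and $x$ is not a $G_\delta$ point.

**Step 2: $X$ does not map onto $[0,1]^{\omega_1}$.** Otherwise, there are a closed $F\subseteq X$ and an irreducible continuous surjection $f:F\to2^{\omega_1}$. Irreducibility means that no proper closed subset maps onto $2^{\omega_1}$. Equivalently, every nonempty open subset of $F$ contains the preimage of a cylinder. In particular, every nonempty clopen subset of $F$ has weight $\aleph_1$.

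By Lemma 1(c) and a closure argument, choose an infinite $\delta<\omega_1$ with the following properties.

- The restriction $f(x)|\delta$ depends only on $x|\delta$.
- Each nonempty $F\cap[s]$, with $s\in\mathrm{Fn}(\delta,2)$, contains $f^{-1}([t])$ for some $t\in\mathrm{Fn}(\delta,2)$.
- For each such $F\cap[s]$, some $\beta<\delta$ satisfies $\bigl|(F\cap[s])|D_n^\beta\bigr|>4^n$ for infinitely many $n$.

By the first two properties, $f$ induces an irreducible surjection $f_\delta:F|\delta\to2^\delta$.

The countable set $\{s\in\mathrm{Fn}(\delta,2):F\cap[s]\ne\emptyset\}$ belongs to $V[G|J]$ for some countable $J\in V$. Since $F$ is not metrizable, we can choose $\gamma\ge\delta$ such that $I_\gamma\cap J=\emptyset$ and

$$
B=\{x\in F:x(\gamma)=1\}\ne\emptyset.
$$

Choose $t\in\mathrm{Fn}(\omega_1,2)$ with $f^{-1}([t])\subseteq B$. Let $W=f_\delta^{-1}([t|\delta])$, a nonempty clopen subset of $F|\delta$. The image of $B|\delta$ under $f_\delta$ contains $[t|\delta]$. Hence the closed set

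$$
(B|\delta)\cup\bigl((F|\delta)\setminus W\bigr)
$$

maps onto $2^\delta$. Irreducibility gives $W\subseteq B|\delta$. So there is $s\in\mathrm{Fn}(\delta,2)$ with

$$
\emptyset\ne(F\cap[s])|\delta\subseteq B|\delta.
$$

Take $\beta<\delta$ from the third property. The sequence $T_n=(F\cap[s])|D_n^\beta$ belongs to $V[G|J]$. For infinitely many $n$, the probability that no $(\beta,n,u)$ with $u\in T_n$ is selected at $\gamma$ is at most $(1-2^{-n})^{4^n}$. This bound tends to $0$. The real on $I_\gamma$ is random over $V[G|J]$, so some such triple is selected.

Its third entry $u$ extends to a point $x\in B$. Then $x(\gamma)=1$ and $x|\gamma\notin S_\gamma$, contradicting $x\in X$. ∎

The last lemma provides a model with $\mathrm{th}(\omega_1)<\mathfrak b$.

**Lemma 13.** *A σ-centered forcing adds no uncountable subset of $\omega_1$ that is thin for all ground-model tests.*

*Proof.* Write the forcing as a union of centered sets $P_k$, $k<\omega$. For a name $\dot Y$, put

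$$
Y_k=\{\xi:\text{some }p\in P_k\text{ forces }\xi\in\dot Y\},
\qquad L=\{k:Y_k\text{ is infinite}\}.
$$

Choose a finite set $D_n$ containing $n+1$ points of $Y_k$ for each $k\in L$ with $k\le n$.

Suppose $q$ forces that $\dot Y$ is uncountable and that $|\dot Y\cap D_n|\le n$ for all $n\ge n_0$. Extend $q$ to a condition $q'$ forcing $\xi\in\dot Y$ for some $\xi$ outside the countable set $\bigcup_{k\notin L}Y_k$. Choose $k$ with $q'\in P_k$. Then $k\in L$.

For $n\ge\max\{k,n_0\}$, centeredness gives an extension of $q'$ forcing $n+1$ points of $D_n$ into $\dot Y$. This is a contradiction. ∎

**Proof of Theorem E.** By (R2) and (R3), the extension satisfies

$$
\mathrm{non}(\mathcal N)=\aleph_1<\mathrm{cov}(\mathcal N_{\omega_1}).
$$

By Lemma 11, $\mathrm{th}(\omega_1)$ is unchanged. Alternative 1 therefore follows from Theorem A.

In alternative 2, Theorem B(a) with $\kappa=\mu=\omega_1$ refutes (i)⇒(ii). The space of Proposition 12 refutes (iii)⇒(i). That space satisfies (iv) by Proposition 7, so it also refutes (iv)⇒(i).

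It remains to produce the two models. For the first, let $V$ satisfy MA and $\mathfrak c=\aleph_2$. Then $\mathrm{th}(\omega_1)>\aleph_1$ by Lemmas 2 and 3.

For the second, start with a model $V_0$ of GCH. Let $V$ be its extension by the finite support iteration of Hechler forcing of length $\omega_2$. Then $\mathfrak b=\mathfrak c=\aleph_2$ in $V$, and every subset of $\omega_1$ appears at a stage below $\omega_2$. Each such initial segment is σ-centered, by the standard theorem that a finite support iteration of σ-centered forcings of length less than $\mathfrak c^+$ is σ-centered [Ta]. By Lemma 13, the $\aleph_1$ tests from $V_0$ witness $\mathrm{th}(\omega_1)=\aleph_1$ in $V$.

In either case, add $\aleph_2$ random reals to $V$. Facts (R1)–(R3) and Corollary C give (2). Stick fails by (R3): given $\aleph_1$ countably infinite subsets of $\omega_1$, a subset of $\omega_1$ that is random over a model containing them is uncountable and contains none of them. ∎

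## References

- **[BJ]** T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
- **[Br]** J. Brendle, Cardinal invariants of the continuum and combinatorics on uncountable cardinals, *Ann. Pure Appl. Logic* 144 (2006).
- **[BrJ]** J. Brendle and H. Judah, Perfect sets of random reals, arXiv:math/9209205.
- **[BD]** W. Brian and A. Dow, Small cardinals and small Efimov spaces, arXiv:1901.06055.
- **[DF]** A. Dow and D. Fremlin, Compact sets without converging sequences in the random real model, *Acta Math. Univ. Comenianae* 76 (2007).
- **[F1]** D. H. Fremlin, On compact spaces carrying Radon measures of uncountable Maharam type, *Fund. Math.* 154 (1997), 295–304.
- **[F2]** D. H. Fremlin, *Measure Theory*, Volumes 3 and 5.
- **[FSS]** S. Fuchino, S. Shelah and L. Soukup, On a theorem of Shapiro, *Math. Japonica* 40 (1994); arXiv:math/9405215.
- **[G]** A. M. Gleason, Projective topological spaces, *Illinois J. Math.* 2 (1958).
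- **[H]** A. Hajnal, Proof of a conjecture of S. Ruziewicz, *Fund. Math.* 50 (1961).
- **[HK]** J. E. Hart and K. Kunen, First countable continua and proper forcing, arXiv:math/0608035.
- **[KP]** M. Krupski and G. Plebanek, A dichotomy for the convex spaces of probability measures, *Topology Appl.* 158 (2011).
- **[P]** G. Plebanek, Nonseparable Radon measures and small compact spaces, *Fund. Math.* 153 (1997).
- **[S]** S. Shelah, Every null-additive set is meager-additive, *Israel J. Math.* 89 (1995).
- **[Ta]** F. D. Tall, σ-centred forcing and reflection of (sub)metrizability, *Proc. Amer. Math. Soc.* 121 (1994).
- **[To]** S. Todorcevic, Biorthogonal systems and quotient spaces via Baire category methods, *Math. Ann.* 335 (2006).
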